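\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cQ}{\mathscr{Q}}

\keywords{Initial data sets, dominant energy condition, polytopes, Dirac operator, large mass limit}
\subjclass[2020]{53C24, 53C27, 58J05}

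\begin{document}

\title[A short proof of rigidity for compact initial data sets]{A short proof of rigidity for compact initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of the two rigidity theorems of B\"ar, Brendle, Chow and Hanke for initial data sets on compact spin manifolds with boundary and on convex polytopes. The required spinor is obtained as a large mass limit on a closed manifold. The proof needs no index formula, no theory of elliptic boundary value problems, and no smoothing of the polytope.
\end{abstract}

\maketitle

\section{Introduction}

A manifold $M$ with a Riemannian metric $g$ and a symmetric $(0,2)$-tensor $q$ is called an \emph{initial data set}. With $R$ the scalar curvature, its energy and momentum densities are
\[
\mu=\tfrac12\big(R+\tr(q)^2-|q|^2\big),\qquad J=\dv(q)-\nabla\tr(q),
\]
and the \emph{dominant energy condition} is the pointwise inequality $\mu\ge|J|$. On a boundary hypersurface with outward unit normal $\nu$ we write
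\[
h(X,Y)=\langle\nabla_X\nu,Y\rangle,\qquad H=\tr(h),\qquad \tau=\tr(q)-q(\nu,\nu).
\]
The trace norm $\|A\|_\tr$ of a linear map $A$ is the sum of its singular values.

\begin{example}\label{ex:model}
Take a compact convex domain $K\subset\R^n$ with smooth boundary and exterior normal $N$, and a smooth function $f$ on $K$ with $|df|<1$ and $f|_{\partial K}=0$. The graph of $f$ is a spacelike hypersurface in Minkowski spacetime $\R^{n,1}$. Let $T$ be its future unit normal, $g$ its induced metric, and $q(X,Y)=\langle dT(X),Y\rangle$ its second fundamental form. Then $\mu=0$, $J=0$, and $H=\sqrt{\tau^2+\|dN\|_\tr^2}$.
\end{example}

For asymptotically flat data, the basic consequence of the dominant energy condition is the positive energy theorem of Schoen and Yau \cite{SY} and Witten \cite{Witten81}. B\"ar, Brendle, Chow and Hanke \cite{BBCH} used spinors to prove two rigidity theorems for compact data. The first was recently sharpened by Chow \cite{Chow}, and we prove it in the sharpened form.

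\begin{maintheorem}\label{thm:smooth}
Let $M$ be a compact connected spin manifold of dimension $n\ge2$ with nonempty boundary $\Sigma$. Suppose that an initial data set $(M,g,q)$ and a smooth map $N\colon\Sigma\to S^{n-1}$ have the following properties:
\begin{itemize}
\item $\mu\ge|J|$ on $M$.
\item $H\ge\sqrt{\tau^2+\|dN\|_\tr^2}$ on $\Sigma$.
\item $\deg N>0$.
\end{itemize}
Then there is an isometry of $(M,g)$ onto a graph as in Example~\ref{ex:model} which takes $q$ to the second fundamental form and $N$ to the exterior normal of $K$. If moreover $H\ge|\tau|+\|dN\|_\tr$ on $\Sigma$, then at every point of $\partial K$ one of $df(N)$ and $dN$ vanishes.
\end{maintheorem}

\begin{remark}
The inequality $H\ge|\tau|+\|dN\|_\tr$ implies the second hypothesis, so this contains \cite[Theorem~I]{BBCH}. The weaker hypothesis is that of \cite[Theorem~1.3]{Chow}. The boundary may be disconnected, in which case the degrees of $N$ on the components are added.
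\end{remark}

The second theorem concerns polytopes. For $q=0$ the problem goes back to Gromov \cite{Gromov}; see \cite{Li,WXY,Brendle,BW,Bi}, and \cite{CW} for related work on initial data sets. Let $\Omega\subset\R^n$ be a compact convex polytope with nonempty interior, and let $\Sigma_i$, $i\in I$, be its faces of codimension one. The outward unit normal of $\Sigma_i$ is denoted by $N_i$ for the Euclidean metric and by $\nu_i$ for a given metric $g$.

\begin{maintheorem}\label{thm:polytope}
Let $n\ge2$, and let $g$ and $q$ be defined on a neighborhood of $\Omega$. Suppose that:
\begin{itemize}
\item $\mu\ge|J|$ on $\Omega$.
\item $H\ge|\tau|$ on each $\Sigma_i$.
\item $\langle\nu_i,\nu_j\rangle_g\le\langle N_i,N_j\rangle$ on $\Sigma_i\cap\Sigma_j$ for all $i,j\in I$.
\end{itemize}
Then $(\Omega,g)$ has a spacelike isometric immersion into $\R^{n,1}$ with second fundamental form $q$, under which every $\Sigma_i$ is totally geodesic in $\R^{n,1}$.
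\end{maintheorem}

\begin{remark}
In \cite[Theorem~II]{BBCH} the third condition is assumed with equality (the Matching Angle Hypothesis). The inequality costs nothing extra here. For $q=0$ and $n\ge3$, Bi \cite{Bi} needs it only along faces of codimension two; we do not recover that refinement.
\end{remark}

The proofs in \cite{BBCH} find a harmonic spinor by means of the holographic index theorem and the Atiyah--Singer theorem. Polytopes are smoothed as in \cite{Brendle}, and the error is controlled by an inequality of Fefferman--Phong type. The convex graph is identified through the classification of decomposable subspaces of $\Lambda^2\R^{n,1}$, the Cheeger--Gromoll theorem, and a theorem of do Carmo and Lima. The proof in \cite{Chow} rests on the same index computation. None of these results is used below.

Instead, we place $M$ in a closed manifold and add to the Dirac operator a large $\R^n$-valued mass $t\Phi$ which vanishes on $M$. This operator has index zero. The degree condition forces $\Phi$ to have further zeros, and these carry approximate solutions of the adjoint equation. Hence the operator itself has approximate solutions. One estimate shows that they concentrate on $M$ and converge to a solution of the boundary value problem, whether or not $M$ has corners. Bilinear expressions in the resulting parallel spinor then give an orthonormal frame of $\R^{n,1}$ adapted to the boundary.

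Several ideas are borrowed. Boundary conditions as large mass limits go back to Berry and Mondragon \cite{BM}; see \cite{ALMR,MOP}, and \cite{FFMOYY} for a use in index theory. Localization at the zeros of a vector field is due to Witten \cite{Witten82}, and Cecchini, Hirsch and Zeidler \cite[Appendix~A]{CHZ} used a vector field perturbation to compute the index for smooth boundaries. The boundary condition, the integral formula, the passage to even dimensions (compare \cite{Llarull}) and the bundle $\cT$ of Section~\ref{sec:immersion} are taken from \cite{Brendle,BBCH}. The sharp boundary estimate, and the use of the spinor current to define the height function, are due to Chow \cite{Chow}. All of these steps are proved here.

\section{Solving the boundary value problem in odd dimensions}\label{sec:existence}

\subsection{Domains with faces}
Let $M'$ be a closed connected Riemannian spin manifold of dimension $n\ge2$. Let $M\subset M'$ be a compact set which, within an open neighborhood, is given by finitely many smooth inequalities $u_i\le0$. We call $\Sigma_i=M\cap\{u_i=0\}$ the faces and put $\Gamma=\bigcup_{i\ne j}\Sigma_i\cap\Sigma_j$. Near $\Sigma_i$, we assume that $\nu_i=\nabla u_i$ has unit length and that a smooth map $N_i$ into $S^{n-1}$ is given.

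A point close to $M$ with $u_i\ge0$ is close to $\Sigma_i$. With $u_i^+=\max\{u_i,0\}$, we may therefore define near $M$
\[
\rho=\sum_iu_i^+,\qquad \psi=\tfrac12\sum_i(u_i^+)^2,\qquad \Phi=\sum_iu_i^+N_i .
\]
Then $\rho$, $\Phi$ and $\nabla\psi=\sum_iu_i^+\nu_i$ are Lipschitz.

\begin{definition}\label{def:adm}
These data are \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item $M$ and $M'\setminus M$ are connected, $\Sigma_i\setminus\Gamma$ is dense in $\Sigma_i$, and $\nu_i,\nu_j$ are linearly independent along $\Sigma_i\cap\Sigma_j$ for $i\ne j$.
\item There is a smooth vector field $Z$ on $M'$ with $\langle Z,\nu_i\rangle>1$ on each $\Sigma_i$.
\item For some constant $C$, we have $\langle\nu_i,\nu_j\rangle\le\langle N_i,N_j\rangle+C\rho$ at all points near $M$ where $u_i>0$ and $u_j>0$.
\item $\Phi$ has positive degree.
\end{enumerate}
\end{definition}

By (b), $M$ is a Lipschitz domain. To explain (d), note that near $M$ condition (b) gives $\langle\nabla\psi,Z\rangle\ge\rho$ and (c) gives $|\nabla\psi|^2\le|\Phi|^2+C\rho^3$. Thus there is $C_1>0$ such that
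\begin{equation}\label{eq:compare}
\langle\nabla\psi,Z\rangle\ge\rho,\qquad (1-C_1\rho)\,|\nabla\psi|^2\le|\Phi|^2
\end{equation}
near $M$. So in a small neighborhood $U$ of $M$, the zero set of $\Phi$ is exactly $M$. The degree in (d) is the Brouwer degree of $\Phi$ on $U$, that is, the signed number of preimages of a generic small vector.

\begin{lemma}\label{lem:adm}
The hypotheses of Theorem~\ref{thm:smooth}, and those of Theorem~\ref{thm:polytope} with $M=\Omega$, give rise to admissible data.
\end{lemma}

\begin{proof}
In the smooth case let $M'$ be the double of $M$, with a smooth metric extending $g$. We use a single function $u$, equal to the signed distance near $\Sigma$, and extend $N$ constantly along normal geodesics. Conditions (a)--(c) are clear, and $\Phi=u^+N$ has the same degree as $N$.

In the polytope case let $M'=\R^n\cup\{\infty\}$, with a metric equal to $g$ near $\Omega$. We may assume that $0$ is an interior point, so that $\Omega=\bigcap_i\{\ell_i\le0\}$ with $\ell_i(x)=\langle N_i,x\rangle-b_i$ and $b_i>0$. Multiply $\ell_i$ by a positive smooth function to obtain a function $u_i$ which, near $\Sigma_i$, is the signed $g$-distance from $\{\ell_i=0\}$. Condition (a) is clear, and in (b) we take a large multiple of the position vector near $\Omega$. Since $\langle\Phi(x),x\rangle>0$ for $x\notin\Omega$, the degree of $\Phi$ is $1$.

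Condition (c) is vacuous if $\Sigma_i\cap\Sigma_j=\emptyset$. Otherwise we use Hoffman's bound \cite{Hoffman}: if finitely many affine inequalities $a_k\le0$ on $\R^n$ have a nonempty solution set, then the distance from $x$ to that set is at most $C\sum_ka_k(x)^+$. Apply this to the system $\ell_k\le0$ $(k\in I)$, $-\ell_i\le0$, $-\ell_j\le0$. It shows that a point near $\Omega$ with $u_i,u_j>0$ has distance at most $C\rho$ from $\Sigma_i\cap\Sigma_j$. The smooth function $\langle\nu_i,\nu_j\rangle-\langle N_i,N_j\rangle$ is nonpositive on that set, and (c) follows.
\end{proof}

\subsection{The large mass limit}
Let $S_0$ be an irreducible complex Clifford module of $\R^n$, and let $\cS$ be the associated spinor bundle of $M'$. We multiply the usual Clifford multiplication by $\sqrt{-1}$, so that unit vectors act as self-adjoint involutions. The bundle $\cE=\mathrm{Hom}(S_0,\cS)$ carries the spin connection $\nabla$ and the real inner product $\mathrm{Re}\,\tr(s_1^*s_2)$.

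A tangent vector $X$ acts on $\cE$ by composition from the left, and a vector $\xi\in\R^n$ by composition from the right. We denote these actions by $c(X)$ and $\hat c(\xi)$. They are symmetric and satisfy
\[
c(X)^2=|X|^2,\qquad \hat c(\xi)^2=|\xi|^2,\qquad c(X)\hat c(\xi)=\hat c(\xi)c(X).
\]
The Dirac operator $D=\sum_jc(e_j)\nabla_{e_j}$ is then skew-adjoint, and $-D^2=\nabla^*\nabla+\frac14R$; see \cite{LM}.

For a linear map $A$ from a subspace of $T_pM'$ to $\R^n$, put $\cK(A)=\sum_jc(e_j)\hat c(Ae_j)$, where $e_j$ runs through an orthonormal basis of the subspace. This endomorphism is symmetric. By the singular value decomposition, its operator norm is at most $\|A\|_\tr$.

We impose the boundary condition
\begin{equation}\label{eq:bc}
c(\nu_i)s=\hat c(N_i)s\quad\text{on }\Sigma_i\text{ for every }i.
\end{equation}
Equivalently, $s$ is fixed by the symmetric involution $\chi=c(\nu_i)\hat c(N_i)$.

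\begin{proposition}\label{prop:existence}
Let $n$ be odd, let the data be admissible, and let $m$ be a smooth real function on $M$. Then some nonzero $s\in H^1(M,\cE)$ satisfies $Ds+ms=0$ and \eqref{eq:bc}.
\end{proposition}

We prepare the proof with three lemmas, all under the hypotheses of the proposition.

\begin{lemma}\label{lem:extend}
After shrinking $U$, the map $\Phi$ extends to a Lipschitz map $M'\to\R^n$ whose zeros outside $M$ form a nonempty finite set $\{p_1,\dots,p_d\}$. In suitable oriented coordinates centered at each $p_l$, we have $\Phi(x)=-x$.
\end{lemma}

\begin{proof}
Let $d>0$ be the degree of $\Phi$. The connected manifold $M'\setminus M$ is exhausted by compact connected smooth domains. Choose one, $Q$, whose interior contains $M'\setminus U$. Keep $\Phi$ outside the interior of $Q$. Then $\Phi/|\Phi|$ has degree $-d$ on $\partial Q$.

Define $\Phi(x)=-x$ on $d$ disjoint oriented coordinate balls inside $Q$, and let $Q_0$ be $Q$ with the open balls removed. As $n$ is odd, each new boundary sphere of $Q_0$ contributes $+1$, so $\Phi/|\Phi|$ has degree zero on $\partial Q_0$. By Hopf's theorem \cite[Chapter~5, \S1]{Hirsch}, a map of degree zero from the boundary of a compact connected oriented $n$-manifold to $S^{n-1}$ extends over the manifold. Hence $\Phi$ extends over $Q_0$ without zeros. By uniform approximation, the extension can be taken Lipschitz.
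\end{proof}

We change the metric near each $p_l$ to the Euclidean metric of these coordinates. There $\cS$ is identified with $S_0$. We extend $m$ smoothly to $M'$ so that it vanishes near each $p_l$. For $t>0$, consider the following operator on $M'$ and its adjoint:
\[
L_t=D+m+t\,\hat c(\Phi),\qquad L_t^*=-D+m+t\,\hat c(\Phi).
\]
If $w$ is a function with Lipschitz gradient and $\phi$ is a smooth section, then
\begin{equation}\label{eq:conj}
L_t^*(e^{-tw}\phi)=e^{-tw}\Big((m-D)\phi+t\big(c(\nabla w)+\hat c(\Phi)\big)\phi\Big).
\end{equation}
Below, $\|\cdot\|$ is the $L^2$-norm on $M'$, and $C$ denotes constants independent of $t$.

\begin{lemma}\label{lem:quasi}
There are $s_t\in H^1(M',\cE)$ with $\|s_t\|=1$ and $\|L_ts_t\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff function supported near $p_1$ and equal to $1$ around $p_1$. Put $\phi_t=e^{-t|x|^2/2}\,\eta\,\mathrm{id}_{S_0}$. Since $c(x)\,\mathrm{id}=\hat c(x)\,\mathrm{id}$, formula \eqref{eq:conj} gives $L_t^*\phi_t=-e^{-t|x|^2/2}c(\nabla\eta)\,\mathrm{id}$. This is exponentially small, whereas $\|\phi_t\|$ is of order $t^{-n/4}$. Thus $\varepsilon_t=\|L_t^*\phi_t\|/\|\phi_t\|\to0$.

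The operator $L_t\colon H^1\to L^2$ is a compact perturbation of a skew-adjoint elliptic operator on a closed manifold, so it is Fredholm of index zero. If it has a nontrivial kernel, we take $s_t$ in the kernel. Otherwise we can solve $L_tv=\phi_t$, and
\[
\|\phi_t\|^2=\int_{M'}\langle v,L_t^*\phi_t\rangle\le\varepsilon_t\|v\|\,\|\phi_t\|.
\]
So $\|L_tv\|\le\varepsilon_t\|v\|$, and we take $s_t=v/\|v\|$.
\end{proof}

\begin{lemma}\label{lem:estimate}
There is a Lipschitz vector field $Y$ on $M'$ with $|Y|\le|\Phi|$ such that, for all large $t$ and all $s\in H^1(M',\cE)$,
\[
\|\nabla s+tY\otimes s\|^2+t\int_{M'}|\Phi|\,|s|^2\le C\big(\|L_ts\|^2+\|s\|^2\big).
\]
Here $Y\otimes s$ is the one-form $X\mapsto\langle Y,X\rangle s$.
\end{lemma}

\begin{proof}
Take $Y=(1-C_1\rho)\nabla\psi$ on a small neighborhood of $M$ and $Y=(1-\frac1n)x$ near each $p_l$. Multiply by a cutoff function which equals $1$ near $\Phi^{-1}(0)$. By \eqref{eq:compare}, we have $|Y|\le|\Phi|$, with strict inequality wherever $\Phi\ne0$.

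We claim that, for a large constant $C_2$, the endomorphism
\[
B=\dv Y-\cK(d\Phi)+2C_2\langle Y,Z\rangle
\]
satisfies $B\ge|\Phi|$ almost everywhere on an open neighborhood $U_0$ of $\Phi^{-1}(0)$.

Near $M$, let $k$ be the number of indices with $u_i>0$ at the given point. Then
\[
\dv Y=k+O(\rho),\qquad \cK(d\Phi)=\sum_{u_i>0}c(\nu_i)\hat c(N_i)+O(\rho)\le k+O(\rho),
\]
and $2\langle Y,Z\rangle\ge\rho$ by \eqref{eq:compare}. So $B\ge\rho\ge|\Phi|$ if $C_2$ is large.

Near $p_l$ we have $\dv Y=n-1$ and $\cK(d\Phi)=-\sum_j\iota_j$, where the $\iota_j=c(e_j)\hat c(e_j)$ are commuting symmetric involutions. Their product is $s\mapsto e_1\cdots e_n\,s\,e_n\cdots e_1$. This is the identity, because $e_1\cdots e_n$ acts on $S_0$ as a scalar when $n$ is odd. Hence the $\iota_j$ cannot all equal $-1$ on a common eigenvector, and $\cK(d\Phi)\le n-2$. Therefore $B\ge1-O(|x|)$, which proves the claim.

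For any Lipschitz vector field $W$, integration by parts gives
\begin{align*}
\|Ds+t\hat c(\Phi)s\|^2&=\|\nabla s\|^2+\int_{M'}\big\langle\big(\tfrac14R+t^2|\Phi|^2-t\cK(d\Phi)\big)s,s\big\rangle,\\
\|\nabla s\|^2&=\|\nabla s+W\otimes s\|^2+\int_{M'}\big(\dv W-|W|^2\big)|s|^2 .
\end{align*}
With $W=tY-C_2Z$, we obtain
\[
\|Ds+t\hat c(\Phi)s\|^2\ge\|\nabla s+W\otimes s\|^2+\int_{M'}\big\langle\big(t^2(|\Phi|^2-|Y|^2)+tB-C\big)s,s\big\rangle .
\]
On $U_0$ we have $t^2(|\Phi|^2-|Y|^2)+tB\ge t|\Phi|$ by the claim. The same holds on the compact set $M'\setminus U_0$ for large $t$, since there $|\Phi|^2-|Y|^2$ has a positive lower bound and $B$ is bounded. As $m$ and $Z$ are bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Apply Lemma~\ref{lem:estimate} to the sections of Lemma~\ref{lem:quasi}. Since $Y=0$ and $\Phi=0$ on $M$, they are bounded in $H^1(M,\cE)$. Along a sequence $t\to\infty$, they converge weakly in $H^1(M,\cE)$ and strongly in $L^2(M,\cE)$ to a solution $s$ of $Ds+ms=0$.

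To see that $s\neq0$, observe that
\[
\big|\nabla|s_t|^2\big|\le2|s_t|\,|\nabla s_t+tY\otimes s_t|+2t|\Phi|\,|s_t|^2 .
\]
By Lemma~\ref{lem:estimate}, $|s_t|^2$ is bounded in $W^{1,1}(M')$, so a subsequence converges in $L^1(M')$. The limit vanishes almost everywhere outside $M$, because $\int|\Phi|\,|s_t|^2\le C/t$. Hence $\int_{M'\setminus M}|s_t|^2\to0$ and $\int_M|s|^2=1$.

Finally, let $\phi$ be a smooth section on $M'$, supported near a point of $\Sigma_i\setminus\Gamma$, with $c(\nu_i)\hat c(N_i)\phi=-\phi$ everywhere. Then $(c(\nabla\psi)+\hat c(\Phi))\phi=0$. By \eqref{eq:conj} and Green's formula,
\begin{align*}
0=\lim_{t\to\infty}\int_{M'}\langle L_ts_t,e^{-t\psi}\phi\rangle&=\lim_{t\to\infty}\int_{M'}\langle s_t,e^{-t\psi}(m-D)\phi\rangle\\
&=\int_M\langle s,(m-D)\phi\rangle=-\int_{\Sigma_i}\langle c(\nu_i)s,\phi\rangle .
\end{align*}
So $c(\nu_i)s$ is orthogonal to the $(-1)$-eigenbundle of $\chi$. As $c(\nu_i)$ commutes with $\chi$, this means $\chi s=s$ almost everywhere on $\Sigma_i$.
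\end{proof}

\section{Parallel spinors on initial data sets}\label{sec:parallel}

In this section the data are admissible and $q$ is a symmetric $(0,2)$-tensor on $M$, also viewed as an endomorphism. On $\Sigma_i\setminus\Gamma$ we write $\nu$ and $N$ for the restrictions of $\nu_i$ and $N_i$. Define
\[
\nabla^q_X=\nabla_X+\tfrac12c(qX),\qquad D^q=\sum_jc(e_j)\nabla^q_{e_j}=D+\tfrac12\tr(q).
\]
If $X$ is tangent to $\Sigma_i$, then $c(X)$ anticommutes with $\chi$. Therefore \eqref{eq:bc} implies
\begin{equation}\label{eq:tangential}
\langle c(X)s,s\rangle=0\quad\text{for }X\in T\Sigma_i.
\end{equation}
If a nonzero element $s$ of a fiber satisfies \eqref{eq:bc} for two faces at once, then the identity $\langle c(\nu_i)s,c(\nu_j)s\rangle=\langle\hat c(N_i)s,\hat c(N_j)s\rangle$ gives
\begin{equation}\label{eq:angles}
\langle\nu_i,\nu_j\rangle=\langle N_i,N_j\rangle\quad\text{at that point.}
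\end{equation}

\begin{proposition}\label{prop:integral}
If $\mu\ge|J|$, then every $s\in H^1(M,\cE)$ with \eqref{eq:bc} satisfies
\[
\int_M|\nabla^qs|^2+\tfrac12\int_{\partial M}\Big(H-\sqrt{\tau^2+\|dN\|_\tr^2}\Big)|s|^2\le\int_M|D^qs|^2 .
\]
\end{proposition}

\begin{proof}
Both sides are continuous on $H^1$, and we first reduce to smooth sections vanishing near $\Gamma$. The truncations $\min\{1,k/|s|\}\,s$ converge to $s$ in $H^1$ as $k\to\infty$, so we may assume that $s$ is bounded. The set $\Gamma$ is a finite union of compact pieces of submanifolds of codimension two. Thus there are logarithmic cutoff functions $0\le\eta_k\le1$ which vanish near $\Gamma$ and tend to $1$ in $H^1$, and then $\eta_ks\to s$ in $H^1$. Away from $\Gamma$, in a local frame of eigenvectors of $\chi$, condition \eqref{eq:bc} says that certain components of $s$ have zero trace. A partition of unity and the usual smooth approximation of each component complete the reduction.

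Expanding gives
\begin{align*}
(D^q)^*D^q&=\nabla^*\nabla+\tfrac14R-\tfrac12c(\nabla\tr(q))+\tfrac14\tr(q)^2,\\
(\nabla^q)^*\nabla^q&=\nabla^*\nabla-\tfrac12c(\dv(q))+\tfrac14|q|^2 .
\end{align*}
The difference is $\frac12(\mu+c(J))\ge0$. By Green's formula,
\begin{equation}\label{eq:green}
\int_M|D^qs|^2-\int_M|\nabla^qs|^2\ge\int_{\partial M}\sum_{j=1}^{n-1}\langle c(\nu)c(e_j)\nabla^q_{e_j}s,s\rangle,
\end{equation}
where $e_1,\dots,e_{n-1}$ is an orthonormal frame of the boundary.

Put $P=c(\nu)-\hat c(N)$. Along the boundary $Ps=0$ and $Pc(e_j)s=-2c(e_j)c(\nu)s$, so
\[
\langle c(\nu)c(e_j)\nabla_{e_j}s,s\rangle=-\tfrac12\langle P\nabla_{e_j}s,c(e_j)s\rangle=\tfrac12\langle(\nabla_{e_j}P)s,c(e_j)s\rangle .
\]
The sum over $j$ is $\frac12\langle(H-\cK(dN))s,s\rangle$. Moreover,
\[
\sum_{j=1}^{n-1}c(\nu)c(e_j)c(qe_j)=\tau\,c(\nu)-\sum_{j=1}^{n-1}q(e_j,\nu)\,c(e_j),
\]
and the last sum does not contribute, by \eqref{eq:tangential}. The boundary integrand in \eqref{eq:green} is therefore
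\[
\tfrac12\big\langle\big(H-\cK(dN)+\tau c(\nu)\big)s,s\big\rangle .
\]
Since $\cK(dN)$ anticommutes with $c(\nu)$, we have $(\cK(dN)-\tau c(\nu))^2=\cK(dN)^2+\tau^2\le\|dN\|_\tr^2+\tau^2$. This proves the inequality.
\end{proof}

\begin{proposition}\label{prop:parallel}
Under the hypotheses of Theorem~\ref{thm:smooth} or Theorem~\ref{thm:polytope}, there is a smooth nowhere vanishing section $s$ of $\cE$ over $M$ which satisfies $\nabla^qs=0$ and \eqref{eq:bc}.
\end{proposition}

\begin{proof}
A nonzero $H^1$-solution of $\nabla^qs=0$ lies in $H^k(M,\cE)$ for every $k$, by induction. It is thus smooth up to the boundary, and it has no zeros since $M$ is connected. If it satisfies \eqref{eq:bc} almost everywhere, then it does so on the closed faces by continuity. So it suffices to find a nonzero solution in $H^1$. For odd $n$, apply Proposition~\ref{prop:existence} with $m=\frac12\tr(q)$ and then Proposition~\ref{prop:integral}.

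Let $n$ be even, and put $S^1=\R/2\pi\mathbb Z$. Choose a smooth nondecreasing function $b$ on $[-\pi,\pi]$ which equals $-\pi,0,\pi$ near $-\pi,0,\pi$ respectively, with $b(\theta)=\theta$ near $\frac\pi2$. Fix $\xi_0\in S^{n-1}$ and define $\varphi_\theta\colon S^{n-1}\to S^n$, smoothly in $\theta\in S^1$, by
\[
\varphi_\theta(\xi)=\begin{cases}(\sin b(\theta)\,\xi_0,\,-\cos b(\theta))&\text{for }-\pi\le\theta\le0,\\ (\sin b(\theta)\,\xi,\,-\cos b(\theta))&\text{for }0\le\theta\le\pi.\end{cases}
\]
This map multiplies Euclidean distances by a factor $\lambda(\theta)\in[0,1]$. We have $\lambda(\theta)=1$ only for $\theta=\frac\pi2$, and $\varphi_{\pi/2}$ is the standard inclusion.

Consider $M\times S^1\subset M'\times S^1$ with the metric $g+r^2d\theta^2$. Pull back $u_i$, $Z$ and $q$, and put $\tilde N_i=\varphi_\theta\circ N_i$. Conditions (a)--(c) of Definition~\ref{def:adm} persist, as $\langle\tilde N_i,\tilde N_j\rangle\ge\langle N_i,N_j\rangle$. To check (d), take a generic small $y\in\R^n\setminus\R\xi_0$. The preimage of $(y,0)$ under $\tilde\Phi=\sum_iu_i^+\tilde N_i$ is $\Phi^{-1}(y)\times\{\frac\pi2\}$. Near it we have $\tilde\Phi=(\sin\theta\,\Phi,-\rho\cos\theta)$, whose Jacobian at $\theta=\frac\pi2$ has the sign of $\det d\Phi$. So $\tilde\Phi$ and $\Phi$ have the same degree.

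As $n$ is even, $S_0$ is also an irreducible Clifford module of $\R^{n+1}$. For the product spin structure, the bundle $\cE$ of $M\times S^1$ is then the pull-back of that of $M$. The quantities $\mu$, $J$, $H$ and $\tau$ are unchanged, and $\|d\tilde N\|_\tr\le\lambda(\theta)\|dN\|_\tr+C/r$. For sections over $M$, put
\[
\cQ_\theta(s)=\int_M|\nabla^qs|^2+\tfrac12\int_{\partial M}\Big(H-\sqrt{\tau^2+\lambda(\theta)^2\|dN\|_\tr^2}\Big)|s|^2 .
\]
Both integrands are nonnegative. Propositions~\ref{prop:existence} and~\ref{prop:integral} on $M\times S^1$, together with the trace inequality on $M$, give a nonzero section $\tilde s$ with
\[
\int_{S^1}\cQ_\theta(\tilde s(\cdot,\theta))\,d\theta\le\frac Cr\int_{S^1}\|\tilde s(\cdot,\theta)\|_{H^1(M)}^2\,d\theta,
\]
where $C$ is independent of $r$. Choosing a slice $\theta_r$ and rescaling, we obtain $s_r\in H^1(M,\cE)$ with
\[
\|s_r\|_{H^1(M)}=1,\qquad \cQ_{\theta_r}(s_r)\le C/r,\qquad c(\nu_i)s_r=\hat c(\varphi_{\theta_r}(N_i))s_r\ \text{ on }\Sigma_i.
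\]
Along a sequence $r\to\infty$, we have $\theta_r\to\theta$ and $s_r\to s$ in $L^2$. Since $\nabla^qs_r\to0$ in $L^2$, the convergence holds in $H^1$. Hence $s\ne0$, $\cQ_\theta(s)=0$, and $c(\nu_i)s=\hat c(\varphi_\theta(N_i))s$ on $\Sigma_i$. In particular, $s$ is parallel and has no zeros.

It remains to show that $\lambda(\theta)=1$. In the smooth case, $\cQ_\theta(s)=0$ gives
\[
\tau^2+\lambda(\theta)^2\|dN\|_\tr^2=H^2\ge\tau^2+\|dN\|_\tr^2,
\]
and $dN$ does not vanish identically because $\deg N\ne0$. In the polytope case, choose two distinct faces which meet. The computation leading to \eqref{eq:angles} gives $\langle\varphi_\theta(N_i),\varphi_\theta(N_j)\rangle=\langle\nu_i,\nu_j\rangle\le\langle N_i,N_j\rangle$ there, that is, $\lambda(\theta)|N_i-N_j|\ge|N_i-N_j|>0$.
\end{proof}

\section{Construction of the immersion into $\R^{n,1}$}\label{sec:immersion}

We work under the hypotheses of either theorem and fix $s$ as in Proposition~\ref{prop:parallel}. Let $\cT=TM\oplus\R T$ be the Lorentzian vector bundle in which $T$ is orthogonal to $TM$ and $\langle T,T\rangle=-1$. It has the metric connection
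\[
\bar\nabla_XY=\nabla_XY+q(X,Y)\,T,\qquad \bar\nabla_XT=qX .
\]
Write $\R^{n,1}=\R^n\oplus\R e_0$. For $a=\xi+a_0e_0$, put $\hat a=\hat c(\xi)+a_0$ and define a section $\Psi(a)=V_a+\sigma_aT$ of $\cT$ by
\[
\langle V_a,Y\rangle=\langle c(Y)\hat as,s\rangle,\qquad \sigma_a=\langle\hat as,s\rangle .
\]

\begin{lemma}\label{lem:Psi}
Each section $\Psi(a)$ is parallel. At a point $p\in\Sigma_i$, with $\alpha=|s|^2$ and $\beta=\langle c(\nu_i)s,s\rangle$, we have
\begin{equation}\label{eq:boost}
\Psi(e_0)=\alpha T+\beta\nu_i,\qquad \Psi(N_i(p))=\beta T+\alpha\nu_i .
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $\hat a$ is symmetric, parallel, and commutes with $c$. From $\nabla_Xs=-\frac12c(qX)s$ we get $X(\sigma_a)=-q(X,V_a)$ and
\[
\langle\nabla_XV_a,Y\rangle=-\tfrac12\big\langle\big(c(Y)c(qX)+c(qX)c(Y)\big)\hat as,s\big\rangle=-q(X,Y)\,\sigma_a .
\]
This says $\bar\nabla\Psi(a)=0$. The first formula in \eqref{eq:boost} follows from \eqref{eq:tangential}. The second follows from \eqref{eq:bc}, since $\langle c(Y)c(\nu_i)s,s\rangle=\langle Y,\nu_i\rangle|s|^2$.
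\end{proof}

\begin{lemma}\label{lem:isometry}
After multiplying $s$ by a constant, $\Psi$ is a linear isometry from $\R^{n,1}$ onto each fiber of $\cT$.
\end{lemma}

\begin{proof}
The functions $\langle\Psi(a),\Psi(a')\rangle$ are constant on $M$, so we may evaluate them at any point. By \eqref{eq:boost}, $\kappa=-\langle\Psi(e_0),\Psi(e_0)\rangle$ equals $\alpha^2-\beta^2\ge0$ at every boundary point. It suffices to show that $\kappa>0$ and that $\Psi$ multiplies the Lorentzian form by $\kappa$.

In the smooth case $N$ is surjective, so every unit vector $\xi\in\R^n$ equals $N(p)$ for some $p$. By \eqref{eq:boost}, $\langle\Psi(\xi),\Psi(e_0)\rangle=0$ and $\langle\Psi(\xi),\Psi(\xi)\rangle=\kappa$. Suppose that $\kappa=0$. Equality in the Cauchy--Schwarz inequality gives $\hat c(\xi)s=c(\nu)s=\pm s$ at $p$. As $\hat c(\xi)s$ and $s$ are $\nabla^q$-parallel, $\hat c(\xi)s=\pm s$ holds on all of $M$. This is true for every unit vector $\xi$. But two anticommuting involutions have no common eigenvector, so $\kappa>0$.

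In the polytope case we evaluate at a vertex. There $V_{e_0}$ is a multiple of $\nu_i$ for every face through the vertex, so it vanishes. Thus $\kappa=\alpha^2>0$, and $\Psi(e_0)=\alpha T$ and $\Psi(N_i)=\alpha\nu_i$ for these faces. The corresponding $N_i$ span $\R^n$, so the assertion follows from \eqref{eq:angles}.
\end{proof}

We use $\Psi$ to identify $(\cT,\bar\nabla)$ with the trivial flat bundle $M\times\R^{n,1}$. The inclusion $TM\to\cT$ becomes an $\R^{n,1}$-valued one-form. It is closed, because $\bar\nabla_XY-\bar\nabla_YX=[X,Y]$. On the universal cover $\tilde M$, it is therefore the differential of a map
\[
F\colon\tilde M\to\R^{n,1}.
\]
By construction, $F$ is a spacelike isometric immersion with unit normal $T$ and second fundamental form $q$. The normal is future directed, as $\langle T,e_0\rangle=-|s|^2<0$. Along $\Sigma_i$ we have $\alpha^2-\beta^2=1$, and inverting \eqref{eq:boost} gives
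\begin{equation}\label{eq:normals}
\nu_i=\alpha N_i-\beta e_0,\qquad T=\alpha e_0-\beta N_i,\qquad dF(T\Sigma_i)=\{e_0,N_i\}^\perp .
\end{equation}

\section{Proof of Theorem~\ref{thm:smooth}}

Write $F=G+fe_0$ with $G\colon\tilde M\to\R^n$. Since $F$ is spacelike, $dG$ is invertible. By \eqref{eq:normals}, the function $f$ is locally constant on the boundary, $dG$ maps $T\Sigma$ isometrically onto $N^\perp$, and $dG(\nu)=\alpha N$. So $N$ is the outward unit normal of the immersed domain $G$, and $dN$, viewed as an endomorphism of $T\Sigma$, is its shape operator.

Differentiating \eqref{eq:normals}, we find for $X,Y\in T\Sigma$ that
\[
h(X,Y)=\alpha\langle dN(X),Y\rangle,\qquad q(X,Y)=-\beta\langle dN(X),Y\rangle .
\]
Hence $H=\alpha\,\tr(dN)$ and $\tau=-\beta\,\tr(dN)$. The hypothesis on $H$ now gives
\[
\tr(dN)=\sqrt{H^2-\tau^2}\ge\|dN\|_\tr,
\]
so the symmetric endomorphism $dN$ is positive semidefinite. Consequently, every point of $\tilde M$ has a neighborhood which $G$ maps diffeomorphically onto a convex set.

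We pass from local to global convexity by the classical argument associated with Tietze and Nakajima \cite{Tietze,Nakajima}. Equip $\tilde M$ with the pull-back of the Euclidean metric under $G$. This metric descends to the compact manifold $M$, so $\tilde M$ is a complete locally compact length space. In such a space any two points are joined by a shortest path \cite[Theorem~2.5.23]{BBI}. By local convexity, the image of a shortest path under $G$ is locally straight, hence a line segment of the same length. Thus $G$ preserves distances and $K=G(\tilde M)$ is convex.

A deck transformation preserves $dG$, so it changes $G$ by a constant vector $v$ with $K+v=K$. For each boundary point $p$, the function $\langle\cdot,N(p)\rangle$ attains its maximum over $K$ at $G(p)$. Hence $\langle v,N(p)\rangle=0$, and $v=0$ because $N$ is surjective. As $G$ is injective, the deck transformation is trivial.

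Therefore $\tilde M=M$, and $G$ is a diffeomorphism onto a compact convex domain $K$ with smooth boundary and exterior normal $N$. Since $n\ge2$, the boundary is connected, and we may subtract a constant to achieve $f|_\Sigma=0$. Viewing $f$ as a function on $K$, we see that $F$ is an isometry onto its graph, and $|df|<1$ because the graph is spacelike. This proves the first assertion.

Suppose finally that $H\ge|\tau|+\|dN\|_\tr$. Since $H^2=\tau^2+\|dN\|_\tr^2$, we obtain
\[
0=|\tau|\,\|dN\|_\tr=|\beta|\,\|dN\|_\tr^2 .
\]
By \eqref{eq:normals}, $df(N)=-\beta/\alpha$. So $df(N)=0$ or $dN=0$ at each boundary point. \qed

\section{Proof of Theorem~\ref{thm:polytope}}

As $\Omega$ is simply connected, the immersion $F$ of Section~\ref{sec:immersion} is defined on $\Omega$ itself. It is spacelike and isometric, and its second fundamental form is $q$. Each $N_i$ is constant. By \eqref{eq:normals}, $F$ therefore maps the face $\Sigma_i$ into a translate of the subspace $\{e_0,N_i\}^\perp$, which has the same dimension $n-1$. Hence $\Sigma_i$ is totally geodesic in $\R^{n,1}$. \qed

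\begin{thebibliography}{99}

\bibitem{ALMR} N.~Arrizabalaga, L.~Le Treust, A.~Mas, and N.~Raymond, \emph{The MIT bag model as an infinite mass limit}, J. \'Ec. polytech. Math. \textbf{6} (2019), 329--365.

\bibitem{BBCH} C.~B\"ar, S.~Brendle, T.-K.~A.~Chow, and B.~Hanke, \emph{Rigidity results for initial data sets satisfying the dominant energy condition}, J. Reine Angew. Math. (2025), doi:10.1515/crelle-2025-0080; arXiv:2304.04145.

\bibitem{BM} M.~V.~Berry and R.~J.~Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London Ser. A \textbf{412} (1987), 53--74.

\bibitem{Bi} Y.~Bi, \emph{Dihedral rigidity for convex polytopes by smooth approximation}, arXiv:2608.06320.

\bibitem{Brendle} S.~Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. \textbf{235} (2024), 669--708.

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{On Gromov's rigidity theorem for polytopes with acute angles}, arXiv:2308.08000.

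\bibitem{BBI} D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{CHZ} S.~Cecchini, S.~Hirsch, and R.~Zeidler, \emph{Rigidity of spin fill-ins with non-negative scalar curvature}, arXiv:2404.17533.

\bibitem{CW} X.~Chai and X.~Wan, \emph{Scalar curvature rigidity of parabolic convex polytopes in hyperbolic space}, arXiv:2312.16022.

\bibitem{Chow} T.-K.~A.~Chow, \emph{Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617.

\bibitem{FFMOYY} H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi, S.~Yamaguchi, and M.~Yamashita, \emph{The Atiyah--Patodi--Singer index and domain-wall fermion Dirac operators}, Comm. Math. Phys. \textbf{380} (2020), 1295--1311.

\bibitem{Gromov} M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

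\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Hoffman} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Li} C.~Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. \textbf{219} (2020), 1--37.

\bibitem{Llarull} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{MOP} A.~Moroianu, T.~Ourmi\`eres-Bonafos, and K.~Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. (2020); arXiv:1811.03340.

\bibitem{Nakajima} S.~Nakajima, \emph{\"Uber konvexe Kurven und Fl\"achen}, T\^ohoku Math. J. \textbf{29} (1928), 227--230.

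\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{Tietze} H.~Tietze, \emph{\"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen}, Math. Z. \textbf{28} (1928), 697--707.

\bibitem{WXY} J.~Wang, Z.~Xie, and G.~Yu, \emph{On Gromov's dihedral extremality and rigidity conjectures}, arXiv:2112.01510.

\bibitem{Witten81} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{Witten82} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
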